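\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathbf e}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Spec}{Spec}

\title{Universality for trivalent tropical curves\\ in the plane and in space}
\author{Claude}
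\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the realizability problem for trivalent tropical curves satisfies Mn\"ev universality. For every scheme $Y$ of finite type over $\Z$ we construct a smooth trivalent tropical curve in $\R^3$ which, for every field $k\neq\F_2$, is realizable over $k((t))$ exactly when $Y$ has a $k$-point. Dimension three is the least possible for smooth curves. For parametrized curves the statement already holds in the plane, that is, for the tropicalizations of Severi varieties. In both settings every tropical variety defined over $\Z$ occurs locally as a slice of the locus of realizable curves of one combinatorial type. The proof uses superabundant cycles as the addition gates of an arithmetic circuit, and controls the lifting equations to all orders.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
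Throughout, $K$ is a complete non-archimedean field with valuation ring $R$ and residue field $k$, and $t\in K$ is an element with $\val t=1$. We write $|x|=\exp(-\val x)$. Let $T=\G_m^n$, and let $\trop\colon T^{an}\to\R^n$ be the coordinatewise valuation. The image of an algebraic curve under $\trop$ is a balanced weighted graph. The \emph{realizability problem} asks which balanced weighted graphs arise in this way.

\subsection{}
We study the problem for \emph{trivalent} tropical curves, which are trivalent metric graphs with a balanced map to $\R^n$ (Definition \ref{def:curve}). Such a curve $\Gamma$ is \emph{smooth} if it is embedded and every vertex looks like the vertex of a tropical line in the plane. It is \emph{projective} if its legs are those of a curve in $\PP^n$ transverse to the coordinate hyperplanes. A \emph{realization} of $\Gamma$ is a map to $T$ from a punctured curve with skeleton $\Gamma$ (Definition \ref{def:real}). If $\Gamma$ is smooth and projective and $K$ is perfect, this is the same as a curve in $T$ with tropicalization $\Gamma$, and that tropicalization is automatically totally faithful (Lemma \ref{lem:embedded}).

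Cheung, Fantini, Park and Ulirsch \cite{CFPU} realize a smooth trivalent curve faithfully when it is \emph{non-superabundant}, meaning that its deformation space has the expected dimension. For superabundant curves of genus one in residue characteristic zero, the answer is given by Speyer's \emph{well-spacedness} condition \cite{Spe}, which requires the minimum of certain lengths to be attained twice.

\subsection{}
A trivalent vertex corresponds to a projective line with three marked points, which has no moduli and exists over every field. One might therefore hope for a simple combinatorial criterion for trivalent curves of all genera.

\begin{question*}
Which conditions, on the field and on the edge lengths, can occur as the criterion for a trivalent tropical curve in $\R^n$ to be realizable?
\end{question*}

\subsection{}
We show that arbitrary systems of polynomial equations occur. The first theorem concerns the field.

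\begin{thm}\label{thm:one}
Let $Y$ be a scheme of finite type over $\Z$. There exist
\begin{itemize}
\item a smooth trivalent tropical curve in $\R^3$, and
\item a trivalent tropical curve in $\R^2$,
\end{itemize}
both projective and with integral vertices and lengths, with the following property. For every $K$ with $k\neq\F_2$, each of the two curves is realizable over $K$ if and only if
\[
Y(R/tR)\neq\emptyset .
\]
\end{thm}

Smooth tropical curves in $\R^2$ are hypersurfaces, and so they are realizable. Thus the dimension in the first item is optimal. The plane curve in the second item has contracted edges.

\begin{cor}\label{cor}
The following hold both for smooth trivalent curves in $\R^3$ and for trivalent curves in $\R^2$.
\begin{enumerate}
\item Let $P$ be a finite set of primes, and consider algebraically closed $K$ of equal characteristic. There is a curve that is realizable exactly when $\operatorname{char}K\in P$, and one that is realizable exactly when $\operatorname{char}K\notin P$.
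\item An algorithm deciding realizability over $\Q((t))$ would solve Hilbert's tenth problem over $\Q$.
\end{enumerate}
\end{cor}

According to the preprint \cite{H10}, the latter problem is undecidable. The second theorem concerns the edge lengths. Speyer's condition cuts out a tropical hyperplane. In higher genus any tropical variety can take its place.

\begin{thm}\label{thm:two}
Let $Y\subseteq\G_{m,\Z}^r$ be a closed subscheme and let $n\in\{2,3\}$. There is a family $\Gamma_w$, $w\in[-1,1]^r$, of projective trivalent tropical curves in $\R^n$ such that
\begin{itemize}
\item all $\Gamma_w$ have the same combinatorial type, and they are smooth if $n=3$;
\item their vertices and lengths are integral affine functions of $w$;
\item if $K$ is algebraically closed of equal characteristic, then for all sufficiently small $w\in\val(K^\times)^r$ we have
\[
\Gamma_w\text{ is realizable over }K\quad\Longleftrightarrow\quad w\in\Trop(Y_K).
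\]
\end{itemize}
\end{thm}

Here $\Trop(Y_K)$ is a fan, so it is determined by its germ at the origin. Both theorems follow from Proposition \ref{prop:param}, which describes all realizations of the curves we construct.

\subsection{}
The proof has three steps.
\begin{enumerate}[label=(\Roman*)]
\item In Section \ref{sec:construct} we write the equations of $Y$ as an arithmetic circuit and turn the circuit into a tropical curve. A wire becomes a tree in a hyperplane, a multiplication becomes a single vertex, and an addition becomes a superabundant cycle.
\item In Section \ref{sec:gluing} we derive exact equations for the realizations of any trivalent curve. They are power series over $\Z$ in the smoothing parameters of the nodes. We compute the leading term contributed by a cycle in a hyperplane.
\item In Section \ref{sec:triangular} we show that for our curves the leading terms are the equations of the circuit, and that the higher terms do not affect solvability. The theorems are deduced in Section \ref{sec:proofs}.
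\end{enumerate}

The higher terms are the main difficulty. The equations of $Y$ are typically overdetermined, and a perturbation of them has no solutions. For this reason we never impose an equation $f(y)=0$. Every gate computes a new quantity, and the edge lengths prescribe only the valuations of these quantities. The resulting system is triangular, so it survives perturbation, and the valuations force $f(y)\equiv0$ modulo $t$.

\subsection{}
Realizability of non-superabundant curves goes back to Mikhalkin \cite{Mik}, Nishinou--Siebert \cite{NS} and Tyomkin \cite{Tyo}, and its faithful form to \cite{CFPU}. Genus one is treated by Speyer \cite{Spe}, Nishinou \cite{Nis}, Ranganathan--Santos-Parker--Wise \cite{RSW} and Cela--Koyama \cite{CK}. In higher genus there are necessary conditions \cite{Kat,BPR} and results on special classes of curves \cite{JR,Koy,LNR}. Tropicalizations of Severi varieties, including curves with contracted edges, are a main tool of Christ--He--Tyomkin \cite{CHT}.

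The idea of encoding arithmetic in geometry is due to von Staudt and Mn\"ev \cite{Mne}, and Vakil \cite{Vak} applied it to moduli spaces. Katz--Payne \cite{KP} proved universality for two-dimensional tropical fans, and Cartwright \cite{Car} for divisors of rank two on graphs. Both use matroids, and need an unbounded number of rays or unbounded valence. Corrigan--Nabijou--Simms \cite{CNS} obtain all toric monoids from tropical maps to targets of unbounded dimension. In our theorems the valence and the dimension are fixed, and only the genus and the degree grow.

Our addition gate in $\R^3$ is a version of the planar cycle studied by Mikhalkin and Speyer. The leading term in Proposition \ref{prop:flat} is the linear relation behind well-spacedness, which appears in genus one in \cite{Spe,Nis,RSW}.

\section{Construction of the tropical curves}\label{sec:construct}

Let $\ee_1,\dots,\ee_n$ be the usual basis of $\Z^n$, with dual basis $x_1,\dots,x_n$, and put $\ee_0=-\ee_1-\dots-\ee_n$. We call $\ee_0,\dots,\ee_n$ the \emph{standard} vectors. A \emph{flag} of a graph is a vertex together with an incident edge or leg. If the flag $a$ lies on a bounded edge, then $\bar a$ is the other flag on that edge.

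\begin{defn}\label{def:curve}
A \emph{trivalent tropical curve} in $\R^n$ is a finite connected trivalent graph, with legs and without loop edges, together with a point $\pi(v)\in\R^n$ for each vertex, a length $\ell_e>0$ for each bounded edge, and a direction $u_a\in\Z^n$ for each flag. The three directions at each vertex must sum to zero. If $e$ has flags $a$ at $v$ and $\bar a$ at $\bar v$, we require $u_{\bar a}=-u_a$ and $\pi(\bar v)-\pi(v)=\ell_eu_a$.

These data define a map from the metric graph to $\R^n$. The curve is \emph{smooth} if this map is injective and, at each vertex, two of the directions are part of a basis of $\Z^n$. It is \emph{projective} if the direction of every leg is a standard vector.
\end{defn}

For the rest of this section let $n\in\{2,3\}$. We first describe the circuits that we use. A \emph{circuit} is a finite list of variables, called \emph{wires}, each of type $1$, $2$ or $3$, together with a finite set of \emph{gates}. Each gate has several \emph{terminals}, and each terminal lies on a wire. Every wire is either an \emph{input}, or the \emph{output} of exactly one gate whose other terminals lie on earlier wires. The first three wires $o_1,o_2,o_3$ have types $1,2,3$ and are called the \emph{references}. The \emph{value} of a wire $\sigma$ of type $i$ is $\sigma/o_i$. There are two kinds of gates.
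\begin{itemize}
\item A \emph{multiplier} has terminals on wires $\sigma_1,\sigma_2,\sigma_3$ of types $1,2,3$, any one of which may be its output. Its relation is $\sigma_1\sigma_2\sigma_3=-1$.
\item An \emph{adder} has an output $\tau$ of type $2$. If $n=3$, its other terminals lie on $o_1$, $o_2$ and a wire $\sigma$ of type $1$. If $n=2$, they lie on $o_2$ and a wire $\sigma$ of type $2$. Its relation says that the values of $\sigma$ and $\tau$ sum to $1$.
\end{itemize}
We require that $o_1,o_2$ are inputs and that $o_3$ is the output of a multiplier on $o_1,o_2$. At every multiplier the three values then have product $1$. To keep the circuit connected, we also require that every input shares a multiplier with a reference.

\begin{lem}\label{lem:circuit}
Let $f_1,\dots,f_s\in\Z[y_1^{\pm1},\dots,y_r^{\pm1}]$. There are an integer $D$, a circuit whose inputs other than $o_1,o_2$ have values $y_0$, $y=(y_1,\dots,y_r)$ and $y'=(y'_1,\dots,y'_s)$, and an integral affine function $\lambda_\sigma$ on $\R^r$ for each wire $\sigma$, with the following properties.
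\begin{enumerate}
\item The three functions $\lambda_\sigma$ at each multiplier sum to zero.
\item Let $w\in[-1,1]^r$. A choice of inputs in $K^\times$ extends to a solution of the gate relations with $\val\sigma=\lambda_\sigma(w)$ for all $\sigma$ if and only if $\val o_1=\val o_2=0$, $\val y_0=-D$, and
\begin{equation}\label{eq:domain}
\val y=w,\qquad \val y_i'=\val\big(f_i(y)-y_i'\big)=1\quad(1\le i\le s).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
A multiplier with one terminal on a reference turns a value $\alpha$ into $\alpha^{-1}$, on a wire of either of the other two types. Using at most three such multipliers, we obtain $\alpha$ or $\alpha^{-1}$ in any type. So we can form products and quotients, and with an adder we can form differences $\alpha-\beta=\alpha(1-\beta/\alpha)$.

Write $f_i=\sum_j\mu_j-\sum_j\mu_j'$, where the $\mu_j,\mu_j'$ are monomials with coefficient one, repeated as needed. Choose $D>0$ such that all of them have valuation greater than $-D$ whenever $\val y\in[-1,1]^r$. By successive subtractions compute
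\[
y_0-\mu_1-\mu_2-\cdots\qquad\text{and}\qquad y_0-y_i'-\mu_1'-\mu_2'-\cdots,
\]
and then subtract the first from the second to get $f_i-y_i'$.

Regard the inputs and all these differences as independent symbols. The value of each wire is a Laurent monomial in the symbols, and the three monomials at a multiplier have product $1$. Assign $w$ to $y$, assign $1$ to $y_i'$ and to $f_i-y_i'$, and assign $-D$ to $y_0$ and to the other differences. Extending linearly defines the $\lambda_\sigma$ and gives (i). If the inputs have the assigned valuations, then the other differences have valuation $-D$ automatically. This gives (ii).
\end{proof}

We now assign a piece of a tropical curve to each gate. Put
\[
m_1=x_1,\qquad m_2=x_2,\qquad m_3=-x_1-x_2,\qquad H_i=\ker m_i\subset\R^n .
\]
A piece has some \emph{free} flags, to which nothing is attached yet. A terminal of type $i$ is represented by a free flag whose vertex and direction both lie in $H_i$. Below, $h$ is an arbitrary height, and $\epsilon_1,\epsilon_2,\epsilon_3$ are signs that will be fixed in Proposition \ref{prop:triangular}.

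\smallskip\noindent\emph{The multiplier} is a single vertex at $(0,0,h)$. Its terminals of types $1,2,3$ have directions
\[
d_1=(0,1,0),\qquad d_2=(-1,0,0),\qquad d_3=(1,-1,0).
\]
If $n=2$ we omit the last coordinate.

\smallskip\noindent\emph{The adder in $\R^3$} contains the triangle $\gamma$ with vertices
\[
V_1=(-1,-1,h),\qquad V_2=(-4,-1,h),\qquad V_3=(-1,-4,h).
\]
Each $V_j$ is joined by an edge of length $1$ to a vertex $E_j$ with two free flags:
\[
\begin{array}{lll}
E_1=(0,0,h): & (0,1,\epsilon_1)\text{ on }o_1, & (1,0,-\epsilon_1)\text{ on }o_2,\\
E_2=(-6,0,h): & (0,0,\epsilon_2)\text{ on }\tau, & (-2,1,-\epsilon_2),\\
E_3=(0,-6,h): & (0,0,\epsilon_3)\text{ on }\sigma, & (1,-2,-\epsilon_3).
\end{array}
\]
The sides of $\gamma$ have length $3$. All six vertices are balanced and smooth.

\smallskip\noindent\emph{The adder in $\R^2$} contains a cycle $\gamma=V_1A_1V_2B_1V_3A_2V_4B_2$ with edges of length $1$. The $V_j$ and $A_j$ map to $(0,-1)$, and the $B_j$ map to $(0,-2)$. There is a free flag $(0,-2)$ at each $B_j$ and a free flag $(0,1)$ at $V_4$. For $j\le3$, an edge of length $1$ joins $V_j$ to a vertex $E_j$ at the origin, with free flags $(\epsilon_j,0)$ and $(-\epsilon_j,1)$. The flags $(\epsilon_j,0)$ for $j=1,2,3$ are the terminals on $o_2,\tau,\sigma$ respectively.

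Finally, a contracted edge of length $2$ joins $A_j$ to a vertex $F_j$ with a free flag $(-1,0)$, for $j=1,2$. Edges of length $1$ join $F_1$ and $F_2$ to a vertex $F_0$ at $(1,-1)$, which has a free flag $(2,0)$.

\smallskip
To close the free flags in $\R^3$ we need a fact about lattice vectors. A \emph{splitting} of a primitive vector $u\in\Z^3$ is an expression $u=u_1+u_2$ in which $u_1,u_2$ are part of a basis. Its \emph{plane} is the span of $u_1,u_2$. A \emph{twisted tree} for $u$ is a finite binary tree of successive splittings that starts from $u$ and ends in standard vectors, and in which consecutive splittings have different planes.

\begin{lem}\label{lem:twisted}
Every splitting of a primitive vector is the first step of a twisted tree.
\end{lem}

\begin{proof}
Call $u$ \emph{good} if it is standard, or has two twisted trees whose first splittings have different planes. A splitting into good vectors begins a twisted tree. So it suffices to show that every primitive vector is good.

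Let $\{i,j,k,l\}=\{0,1,2,3\}$. The expression $-\ee_l=\ee_i+(\ee_j+\ee_k)$ is a twisted tree whose first plane depends on $i$, so $-\ee_l$ is good. Then the splittings
\[
\ee_j+\ee_k=(-\ee_i)+(-\ee_l),\qquad \ee_i+(-\ee_j)=(\ee_i+\ee_k)+(\ee_i+\ee_l)
\]
show that $\ee_j+\ee_k$ and $\ee_i-\ee_j$ are good. This covers all $u$ with $N:=\langle u,u\rangle\le2$.

Let $N\ge3$. By induction it suffices to find two splittings into shorter vectors, with different planes. Identify $\Z^3/\Z u$ with the orthogonal projection of $\Z^3$ to $u^\perp$. If $x_j(u)\neq0$, the projection of $\ee_j$ is nonzero and has length less than $1$. Lift the primitive vector in its direction to $u_1\in\Z^3$ with $0\le\langle u_1,u\rangle<N$. We have $\langle u_1,u\rangle\neq0$, because $u_1$ has length at least $1$. Hence $u_1$ and $u-u_1$ both have squared length less than $(N-1)^2/N+1<N$. This splitting has the plane spanned by $u$ and $\ee_j$.

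If no coordinate of $u$ vanishes, we obtain two different planes in this way. Otherwise, say $u=(p,q,0)$, where $\max(|p|,|q|)\ge2$. A second splitting into shorter vectors is then given by $u_1=(\lfloor p/2\rfloor,\lfloor q/2\rfloor,1)$.
\end{proof}

The \emph{root} of a wire is its output terminal if it has one, and any chosen terminal otherwise. We can now assemble the curve.

\begin{prop}\label{prop:network}
For every circuit there is a projective trivalent tropical curve $\Gamma$ in $\R^n$ with rational vertices and lengths, smooth if $n=3$, which consists of the following parts.
\begin{enumerate}
\item For each gate, a copy of the piece described above.
\item For each wire of type $i$ with at least two terminals, a tree joining these terminals, such that all flags at its inner vertices have directions in $H_i$. For each terminal other than the root, the path from the root to it contains $n-1$ \emph{private} edges. These lie on no other such path, and their directions form a basis of $H_i\cap\Z^n$.
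\item A tree, called a \emph{tail}, attached at each remaining free flag. If $n=2$, every tail begins with an edge of length $2$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $n=2$. Every terminal lies at the origin, and its direction $u$ generates $H_i\cap\Z^2$. Follow it for length $1$ to a vertex with a free flag $2u$. From there return along a second edge to a new vertex at the origin, with flags $u,-u,0$. Do this for all terminals of a wire, and join the flags $0$ by a contracted trivalent tree. This gives (ii). For (iii), write the direction of a free flag as a sum of at least two standard vectors, and attach a trivalent tree with these legs.

Now let $n=3$. Place the gates at heights far apart. We keep a compact embedded graph $Z$, in which each free flag is drawn as a short segment, or \emph{stub}. A gate meets $H_i$ only in isolated points and in the stubs of its terminals of type $i$. So $Z\cap H_i$ is a forest for every $i$, and we preserve this property while adding the wires.

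We join the terminals of a wire of type $i$ to the root one at a time. At each step, the part of the wire already built has a stub whose direction has coordinates in $\{0,\pm1\}$ with respect to the basis $d_i,\ee_3$ of $H_i\cap\Z^3$. So does the next terminal. Such a direction forms a basis with $d_i$ or with $\ee_3$. A finite forest does not separate a plane. We can therefore join the ends of the two stubs by a simple path in $H_i$ that otherwise avoids $Z$, and such that
\begin{itemize}
\item the path has at least two edges, alternately parallel to $d_i$ and $\ee_3$;
\item its first and last edges form bases with the adjacent stubs;
\item its corners are rational and do not lie on the $x_3$-axis.
\end{itemize}
Balance every corner, including the two ends, by a new short stub. The new vertices are smooth. The path meets the other two planes $H_j$ in finitely many points, so all $Z\cap H_j$ remain forests. At the next step we start from the stub at an interior corner of this path. The stub of the terminal and the last edge of the path then remain private.

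It remains to add the tails, again one at a time. Let a stub have direction $u$. Among the infinitely many splittings of $u$, choose one into two non-standard vectors, and extend it to a twisted tree by Lemma \ref{lem:twisted}. Attach this tree at the end of the stub, with bounded edges so short that they avoid the rest of the curve. Count the stub as an edge of the tail. Any three consecutive edges of the tail span $\R^3$, and each path from the stub to a leg has at least three edges.

Two edges with directions $u',u''$ can meet only if the displacement between them lies in the span of $u',u''$. Consider either two non-adjacent edges of the tail, or a leg of the tail and an edge built earlier. By the spanning property, in both cases this is a nontrivial affine condition on the lengths of the bounded edges of the tail. A small generic rational perturbation of these lengths avoids all of the finitely many conditions, and the curve stays embedded.
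\end{proof}

\section{The gluing equations}\label{sec:gluing}

In this section $\Gamma$ is an arbitrary trivalent tropical curve in $\R^n$.

\begin{defn}\label{def:real}
A \emph{realization} of $\Gamma$ over $K$ consists of
\begin{itemize}
\item a smooth complete curve $C$ over $K$ with marked $K$-points, which has a stable model over $R$ whose special fiber consists of copies of $\PP^1_k$ glued at $k$-points;
\item an isometry of the skeleton of the marked curve with the metric graph of $\Gamma$;
\item a morphism $F\colon C^\circ\to T$, where $C^\circ$ is the complement of the marked points, such that $\trop\circ F$ restricts on the skeleton to the given map to $\R^n$.
\end{itemize}
We write $\Real(\Gamma,K)$ for the set of isomorphism classes of realizations.
\end{defn}

For each flag $a$, fix an ordering $a',a''$ of the other two flags at its vertex $v$. Let $P_v\subset\PP^2_\Z$ be the line $X_a+X_{a'}+X_{a''}=0$. Let $p_a\in P_v$ be the point $X_a=0$, with local coordinate $\xi_a=X_a/X_{a''}$. Introduce a variable $q_e$ for each bounded edge, and write $q_a=q_e$ if $a$ lies on $e$. Put $A=\Z[[q_e]]$, and let $\qq\subset A$ be the ideal generated by all $q_e$.

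We use the following theorem of Ihara and Nakamura \cite[Section 2]{IN}; see also \cite[Theorem 3.5]{Ich}. Gluing the lines $P_v$ by the relations $\xi_a\xi_{\bar a}=q_a$ defines a stable marked curve over $A$, and this is the universal deformation of its fiber over $A/\qq$. Thus $\operatorname{Spf}A$ is the completion of an \'etale chart of the moduli stack of stable marked curves. It follows that the first two items of Definition \ref{def:real} are classified by tuples $q=(q_e)$ in $K$ with $\val q_e=\ell_e$. The corresponding curve $C_q^{an}$ is obtained from the open sets
\[
W_v=\big\{|\xi_a|>|q_a|\text{ for all flags $a$ at $v$ on bounded edges}\big\}\subseteq P_v^{an}
\]
by gluing the annuli $|q_a|<|\xi_a|<1$ in pairs.

For $\alpha\in K^\times$ and $u\in\Z^n$ we have a point $\alpha^u\in T(K)$. For an integral linear form $m$ we write $\chi^m$ for the corresponding character of $T$.

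\begin{prop}\label{prop:gluing}
There are $U_a\in T(A)$, congruent to $1$ modulo $\qq$ and depending only on the graph and its directions, such that for every $K$ the set $\Real(\Gamma,K)$ is in bijection with the set of tuples $q_e\in K^\times$, $c_v\in T(K)$ satisfying $\val q_e=\ell_e$, $\val c_v=\pi(v)$, and
\begin{equation}\label{eq:edge}
(-1)^{u_{a'}}\,c_v\,U_a(q)\;q_e^{\,u_a}=(-1)^{u_{\bar a'}}\,c_{\bar v}\,U_{\bar a}(q)
\end{equation}
for every bounded edge $e$ with flags $a$ at $v$ and $\bar a$ at $\bar v$.
\end{prop}

\begin{proof}
Fix $q$. We may treat the coordinates of $F$ separately, so assume $n=1$. The rational function $\Phi_v=\prod_{a\text{ at }v}X_a^{u_a}$ on $P_v$ has the required slopes on $W_v$, and for each flag $a$ at $v$ we have
\[
\Phi_v=(-1)^{u_{a'}}\,\xi_a^{u_a}(1+\xi_a)^{u_{a'}} .
\]
If $F$ is a realization, then $F/\Phi_v$ is a unit on $W_v$ of constant absolute value. Such a unit on the annulus $|q_a|<|\xi_a|<1$ is uniquely the product of a constant, an element of $1+\xi_aR[[\xi_a]]$, and a factor $g_a(q_a/\xi_a)$ with $g_a\in1+\xi R[[\xi]]$; see \cite{Mot}. The last factor is a unit on the whole region $|\xi_a|>|q_a|$. The quotient of $F/\Phi_v$ by all these factors extends to $P_v^{an}$, so it is a constant $c_v$. Thus, uniquely,
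\begin{equation}\label{eq:local}
F|_{W_v}=c_v\,\Phi_v\prod_{b}g_b(q_b/\xi_b),
\end{equation}
where $b$ runs over the flags at $v$ on bounded edges, and $\val c_v=\pi(v)$. Conversely, functions of this form that agree on the annuli define a realization, by GAGA.

For $b\neq a$ at the same vertex, $1/\xi_b$ is a power series in $\xi_a$ with integer coefficients. Define
\begin{equation}\label{eq:G}
G_a(\xi_a)=(1+\xi_a)^{u_{a'}}\prod_{b\neq a}g_b(q_b/\xi_b).
\end{equation}
On the annulus of $e$, the two expressions \eqref{eq:local} agree if and only if
\[
(-1)^{u_{a'}}c_v\,q_e^{u_a}\,G_a(\xi_a)\,g_a(\xi_{\bar a})=(-1)^{u_{\bar a'}}c_{\bar v}\,g_{\bar a}(\xi_a)\,G_{\bar a}(\xi_{\bar a}).
\]
By uniqueness of the factorization, this holds on all annuli if and only if
\begin{equation}\label{eq:fixed}
g_{\bar a}=G_a/G_a(0)\qquad\text{for all flags $a$ on bounded edges},
\end{equation}
and \eqref{eq:edge} holds with $U_a=G_a(0)$.

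In \eqref{eq:G}, every nonconstant coefficient of $g_b$ is multiplied by $q_b$. So the right side of \eqref{eq:fixed} is a contraction on tuples in $1+\xi R[[\xi]]$, for the supremum norm on coefficients, with constant $\max|q_e|$. It is also a $\qq$-adic contraction on tuples in $1+\xi A[[\xi]]$. Hence \eqref{eq:fixed} has a unique solution over $A$, and this specializes to the unique solution over $R$. Finally, $G_a(0)\equiv1$ modulo $\qq$.
\end{proof}

Apply $\chi^m$ to \eqref{eq:edge} and multiply around an oriented cycle $\gamma$. The $c_v$ cancel, and we call the result the \emph{$m$-equation of $\gamma$}. It equates a signed monomial in the $q_e$ with an element of $1+\qq$. If $m$ is constant on $\gamma$ the monomial is trivial, and we need the next term.

\begin{prop}\label{prop:flat}
Let $\gamma$ be a simple cycle, and let $m$ be a coordinate function that vanishes on the directions of all flags at its vertices. Assume that the third flag $s$ at each vertex of $\gamma$ lies on a bounded edge whose other end is not on $\gamma$; we call these edges the \emph{spokes}. Then the $m$-equation of $\gamma$ has the form
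\[
\sum_s\big(\kappa_s+\delta_s(q)\big)\,q_s=0,\qquad \delta_s\in\qq,\quad \kappa_s=\pm\, m(u_{\bar s'}).
\]
The signs depend only on the orientation of $\gamma$ and on the chosen orderings of flags.
\end{prop}

\begin{proof}
We work with the solution of \eqref{eq:fixed} over $A$ for the coordinate $m$. Let $J\subset A$ be the ideal generated by the $q_s$. Let $a$ and $b$ range over the flags on the edges of $\gamma$. The first factor in \eqref{eq:G} is $1$ for these flags. Therefore, if all $g_b\equiv1$ modulo $J+\qq^N$, then all $G_a$, and with them all $g_b$, are $\equiv1$ modulo $J+\qq^{N+1}$. Since $J$ is closed, $g_b\equiv1$ modulo $J$, and so $g_b(q_b/\xi_b)\equiv1$ modulo $\qq J$.

For a spoke, \eqref{eq:fixed} gives $g_s\equiv(1+\xi)^{m(u_{\bar s'})}$ modulo $\qq$. Hence, for $a\in\{s',s''\}$,
\[
G_a\equiv1+m(u_{\bar s'})\,q_s/\xi_s\pmod{\qq J}.
\]
The function $1/\xi_s=X_{s''}/X_s$ has value $-1$ at $p_{s'}$ and value $0$ at $p_{s''}$. So
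\[
G_{s'}(0)/G_{s''}(0)\equiv1-m(u_{\bar s'})\,q_s\pmod{\qq J}.
\]
The $m$-equation of $\gamma$ is $\prod_s\big(G_{s'}(0)/G_{s''}(0)\big)^{\pm1}=1$. Subtracting $1$ from both sides gives the result.
\end{proof}

\section{The equations in triangular form}\label{sec:triangular}

Fix $n\in\{2,3\}$ and $f_1,\dots,f_s$. Let $\Gamma$ be the curve that Proposition \ref{prop:network} attaches to the circuit of Lemma \ref{lem:circuit}. For each terminal $a$ of type $i$, at a vertex $v$, we introduce one more unknown, its \emph{signal}
\begin{equation}\label{eq:signal}
S_a=(-1)^{m_i(u_{a'})}\chi^{m_i}(c_v).
\end{equation}
The unknowns are now the signals, the $q_e$, and the coordinates of the $c_v$. In an adder we write $q_j$ for the parameter of the spoke $V_jE_j$, for $j=1,2,3$. The cycle $\gamma$ of an adder in $\R^2$ has five more spokes. They have length $2$, and we call them \emph{long}.

\begin{prop}\label{prop:triangular}
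For suitable signs $\epsilon_1,\epsilon_2,\epsilon_3$, the unknowns can be ordered as $z_1,\dots,z_M$ so that \eqref{eq:edge} and \eqref{eq:signal} are equivalent to a system
\begin{equation}\label{eq:triangular}
z_j=\varphi_j(z_1,\dots,z_{j-1})+\psi_j(z_1,\dots,z_M)\qquad(j\in I)
\end{equation}
for some $I\subseteq\{1,\dots,M\}$, with the following properties.
\begin{enumerate}
\item The signals $z_j$ with $j\notin I$ are those at the roots of the inputs. For the other signals, the equations $z_j=\varphi_j$ are the gate relations, solved for the outputs, and the equalities between the signals on a common wire.
\item If $j\in I$ and $z_j$ is not a signal, then $\pm\varphi_j$ is a Laurent monomial.
\item Each $\psi_j$ is a finite sum of terms $\mu\delta$, where $\mu$ is a monomial of $\varphi_j$, and either $\delta\in\qq$, or $\delta\in(q_s/q_1)A$ for a long spoke $s$ of an adder.
\end{enumerate}
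\end{prop}

\begin{proof}
We write $B\doteq B'$ for an equation $B=B'(1+\delta)$ with $\delta\in\qq$. Products and quotients of such equations are again of this form. We treat the parts of $\Gamma$ separately. An unknown that is not solved for is called free.

\emph{Multipliers.} Since $m_i(d_j)=\pm1$ for $i\neq j$, the signals are $S_i=-\chi^{m_i}(c_v)$. These three equations are equivalent to $S_1S_2S_3=-1$ together with two equations that give the first two coordinates of $c_v$.

\emph{Adders.} Choose a spanning tree of the adder. The equations \eqref{eq:edge} for its edges express every $c_v$ through $c_{V_1}$ and the $q_e$. The remaining edge equations of the adder may be replaced by the $x_i$-equations of a basis of cycles.

Let $n=3$. The $x_1$- and $x_2$-equations of $\gamma$ say that $q_{V_1V_2}\doteq\pm q_{V_2V_3}\doteq\pm q_{V_1V_3}$, and we solve them for two of these parameters. Denote the signals by the names of their wires. Since $x_1$ is constant on $V_1V_3$ and $x_2$ is constant on $V_1V_2$, the equations \eqref{eq:signal} become
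\[
o_1\doteq\pm\chi^{x_1}(c_{V_1})\,q_1,\quad \sigma\doteq\pm\chi^{x_1}(c_{V_1})\,q_3,\quad
o_2\doteq\pm\chi^{x_2}(c_{V_1})\,q_1,\quad \tau\doteq\pm\chi^{x_2}(c_{V_1})\,q_2 .
\]

Let $n=2$, and take the cycles $\gamma$ and $\gamma'=A_1V_2B_1V_3A_2F_2F_0F_1$. The two equations of $\gamma'$ and the $x_2$-equation of $\gamma$ are equivalent to
\[
q_{F_2F_0}\doteq\pm q_{F_1F_0},\qquad q_{B_1V_3}\doteq\pm q_{V_2B_1},\qquad q_{B_2V_1}\doteq\pm q_{V_4B_2},
\]
which we solve for their left sides. The vertices $V_1,V_2,V_3$ are joined by paths on which $x_2$ is constant. So the signals $o_2,\tau,\sigma$ are $\doteq\pm\chi^{x_2}(c_{V_1})\,q_j$ for $j=1,2,3$ respectively.

In both cases we leave $q_1$ free, and use the equations for the reference signals to solve for coordinates of $c_{V_1}$. Let $\tilde\sigma$ and $\tilde\tau$ be the quotients of $\sigma$ and $\tau$ by the reference signals of their types. The other two signal equations become
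\[
q_2\doteq\pm q_1\tilde\tau,\qquad q_3\doteq\pm q_1\tilde\sigma .
\]
One equation is left. It is the $m$-equation of $\gamma$, where $m=x_3$ if $n=3$ and $m=x_1$ if $n=2$. Proposition \ref{prop:flat} applies to it, with $\kappa_j=\pm\epsilon_j$ on the spoke $V_jE_j$. After substituting for $q_2,q_3$ and dividing by $q_1$, it reads
\[
\pm\epsilon_1(1+\delta_1)\pm\epsilon_2(1+\delta_2)\,\tilde\tau\pm\epsilon_3(1+\delta_3)\,\tilde\sigma+\sum_{s\text{ long}}\alpha_s\,q_s/q_1=0,
\]
with $\delta_j\in\qq$ and $\alpha_s\in A$. The signs in \eqref{eq:edge} and \eqref{eq:signal} depend only on the directions modulo $2$. So the three signs $\pm$ above do not depend on the $\epsilon_j$, nor on anything outside the adder. We use the same orderings of flags in all adders, and choose the $\epsilon_j$ so that the leading part is $1-\tilde\tau-\tilde\sigma$. Solving for $\tau$ gives the relation of the adder, with an error as in (iii).

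\emph{Wires.} Consider the tree of a wire of type $i$, with root $a_0$ at the vertex $v_0$. Its edge equations are equivalent to the equations
\[
c_v\doteq\pm\, c_{v_0}\prod q_b^{\,u_b},
\]
one for each vertex $v\neq v_0$ of the tree, where $b$ runs over the outgoing flags along the path from $v_0$ to $v$, and the signs are taken coordinatewise. For an inner vertex we solve this for $c_v$. Now let $v$ carry a terminal $a$. The form $m_i$ vanishes on all flags at inner vertices, so by \eqref{eq:edge} and \eqref{eq:signal} the $m_i$-component of the equation is $S_a\doteq S_{a_0}$, with no sign. Complete $m_i$ to a basis by $n-1$ integral forms dual to the directions of the private edges of $a$. The corresponding components can be solved for the parameters of these private edges.

\emph{Tails.} The equation of each edge is solved for $c_v$ at its outer vertex.

It remains to order the unknowns. First list the signals, wire by wire in the order of the circuit, beginning each wire with its root. Then list the remaining free unknowns. Then list the other $q_e$ and then the other coordinates of the $c_v$, first for the gates, next for the wires, and last for the tails, working outwards.
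\end{proof}

The following form of Hensel's lemma removes the terms $\psi_j$. Let $\mathbb T=\{z\in K^M:|z_j|=r_j\}$ for given $r_j>0$. For a Laurent series converging at these radii, let $\|\cdot\|$ be its Gauss norm.

\begin{lem}\label{lem:hensel}
Consider a system \eqref{eq:triangular} with $\|\varphi_j\|\le\beta r_j$ and $\|\psi_j\|\le\theta r_j$, where $\beta\ge1$ and $\theta\beta^M<1$. Fix the coordinates $z_j$ with $j\notin I$. Then \eqref{eq:triangular} has at most one solution in $\mathbb T$, and it has one if and only if the system $z_j=\varphi_j$ $(j\in I)$ does.
\end{lem}

\begin{proof}
Measure vectors by $\|z\|=\max|z_j|/r_j$. For $z,z'\in\mathbb T$ and a convergent Laurent series $\varphi$, we have $|\varphi(z)-\varphi(z')|\le\|\varphi\|\,\|z-z'\|$, as one checks on monomials.

Let $\mathbb B$ be the ball $\|\eta\|\le\theta$ in $K^I$. For $\eta\in\mathbb B$, the system $z_j=\varphi_j+\eta_j$ has at most one solution $z(\eta)\in\mathbb T$ with the given free coordinates. Suppose that $z=z(\eta)$ exists. Let $\eta'\in\mathbb B$, and compute $z'$ recursively from $\eta'$. By induction on $j$,
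\[
|z_j'-z_j|\le\beta^j\,\|\eta'-\eta\|\,r_j<r_j ,
\]
and so $|z'_j|=r_j$. Thus $z(\eta)$ exists either for all $\eta\in\mathbb B$ or for none.

The solutions of \eqref{eq:triangular} are the points $z(\eta)$ with $\eta=\psi(z(\eta))$. If $z(0)$ does not exist, there are none. If it exists, then $\eta\mapsto\psi(z(\eta))$ is a contraction of $\mathbb B$ with constant $\theta\beta^M$, and it has exactly one fixed point.
\end{proof}

We can now choose the edge lengths and describe all realizations.

\begin{prop}\label{prop:param}
Let $n\in\{2,3\}$ and $f_1,\dots,f_s\in\Z[y_1^{\pm1},\dots,y_r^{\pm1}]$. There are an integer $\nu$ and a family $\Gamma_w$, $w\in[-1,1]^r$, of projective trivalent tropical curves in $\R^n$ satisfying the first two items of Theorem \ref{thm:two}, such that for every $K$ and every $w$ with coordinates in $\val(K^\times)$ there is a bijection
\[
\Real(\Gamma_w,K)\;\cong\;\big\{(y,y')\in K^r\times K^s\text{ satisfying \eqref{eq:domain}}\big\}\times(R^\times)^\nu .
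\]
If $k\neq\F_2$, then $\Gamma_w$ is realizable over $K$ if and only if there is $y\in(K^\times)^r$ with $\val y=w$ and $\val f_i(y)\ge1$ for all $i$.
\end{prop}

\begin{proof}
Let $L$ be a large integer such that the dilated curve $L\Gamma$ has integral vertices and lengths. We assign a number $\lambda_j(w)$ to each unknown $z_j$ as follows.
\begin{itemize}
\item A signal on the wire $\sigma$ receives $\lambda_\sigma(w)$.
\item Any other free unknown receives the corresponding length or coordinate of $L\Gamma$.
\item Any other $z_j$ receives the valuation that the monomial $\varphi_j$ has when the earlier unknowns have their assigned valuations.
\end{itemize}
If the signals received $0$ instead, this would reproduce $L\Gamma$, because every terminal of type $i$ lies in $H_i$. So $\lambda_j(w)$ differs from its value for $L\Gamma$ by an integral affine function of $w$ that does not depend on $L$.

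By construction and by Lemma \ref{lem:circuit}(i), these numbers satisfy the linear equations obtained by taking valuations in all the monomial equations of \eqref{eq:triangular}. The only other equations came from the $m$-equations of the adders, whose monomial parts are trivial. Hence the assigned positions and lengths satisfy $\pi(\bar v)-\pi(v)=\ell_eu_a$ on every edge. For large $L$ all lengths are positive, and we obtain tropical curves $\Gamma_w$ of the same combinatorial type as $\Gamma$. Let $n=3$. Disjoint edges or legs of $L\Gamma$ are at a distance proportional to $L$, and each of them moves by a bounded amount. So $\Gamma_w$ is smooth for large $L$.

Put $r_j=\exp(-\lambda_j(w))$. By Propositions \ref{prop:gluing} and \ref{prop:triangular}, $\Real(\Gamma_w,K)$ is the set of solutions of \eqref{eq:triangular} in $\mathbb T$. We have $\|\varphi_j\|=r_j$ unless $z_j$ is the output of an adder, and in that case $\varphi_j$ involves only signals. So in Lemma \ref{lem:hensel} we may take $\beta$ independent of $L$, $w$ and $K$. An element of $\qq$ has norm at most $\max|q_e|$. For a long spoke, $\val(q_s/q_1)$ differs from $L$ by a bounded amount. By Proposition \ref{prop:triangular}(iii), we may therefore let $\theta$ tend to $0$ as $L$ grows, uniformly in $w$ and $K$. Fix $L$ so large that $\theta\beta^M<1$.

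By Lemma \ref{lem:hensel}, realizations correspond to the choices of free unknowns for which the system $z_j=\varphi_j$ has a solution in $\mathbb T$. By Proposition \ref{prop:triangular}(i) and (ii), this happens exactly when the circuit has a solution with the given inputs and with valuations $\lambda_\sigma(w)$. Lemma \ref{lem:circuit}(ii) identifies this condition with \eqref{eq:domain}. Each free unknown other than $y,y'$ ranges over a coset of $R^\times$, which gives the bijection.

Finally, \eqref{eq:domain} implies $\val f_i(y)\ge1$. If $k\neq\F_2$, then every element of $R$ is a sum of two units. So whenever $\val f_i(y)\ge1$, a suitable $y_i'$ exists.
\end{proof}

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:two}}\label{sec:proofs}

We first check that, for smooth curves, Definition \ref{def:real} agrees with the embedded notion of realizability in \cite{CFPU}. This is essentially known; compare \cite{BPR,KP,Jel}.

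\begin{lem}\label{lem:embedded}
Let $\Gamma$ be a smooth projective trivalent tropical curve in $\R^n$. Every realization of $\Gamma$ extends to a closed embedding $C\hookrightarrow\PP^n$, and its tropicalization is totally faithful. If $K$ is perfect, then every reduced closed curve in $T$ whose tropicalization is $\Gamma$, with all weights one, arises in this way.
\end{lem}

\begin{proof}
For the first claim we may assume that $K$ is algebraically closed. On the part of $C^{an}$ over an open edge or leg, a character of slope one is a coordinate. On a leg, we may take it to be an affine coordinate of $\PP^n$, so this includes the marked point. On the affinoid over a vertex $v$, formula \eqref{eq:local} shows that $c_v^{-1}F$ reduces to $\Phi_v$, which is a closed immersion because $v$ is smooth. These parts have disjoint tropicalizations. The marked points have distinct images, since legs with the same direction lie on distinct lines. So $C\to\PP^n$ is injective and unramified. The skeleton maps isometrically onto $\Gamma$ by definition.

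For the converse, again let $K$ be algebraically closed first, and let $C^\circ$ be the normalization of the given curve. Let $p\in\Gamma$ have coordinates in $\val(K^\times)$, and let $U\subset(C^\circ)^{an}$ be the affinoid over $p$. Its canonical reduction $\bar U$ is a reduced curve, finite over $T_k$. The weight of an edge of $\Gamma$ is the sum of the expansion factors of the edges over it \cite[Corollary 5.9]{BPR}. So $\bar U$ has exactly one puncture for each direction of $\Gamma$ at $p$, and that primitive direction gives the orders of the characters there.

No proper nonempty subset of these directions sums to zero, so $\bar U$ is irreducible. Some character has a single simple zero and a single simple pole, so the normalization of $\bar U$ is $\PP^1_k$ minus two or three points. This normalization embeds in $T_k$, and hence it equals $\bar U$. Thus $U$ is the complement of two or three open discs in $\PP^1$, and it meets the skeleton in one point, of genus zero. It follows that $C^\circ$ is a realization of $\Gamma$.

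If $K$ is only perfect, apply this over the completion of an algebraic closure. The tuple $(q,c)$ of Proposition \ref{prop:gluing} is fixed by the Galois group, so it is defined over $K$ by \cite{Ax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The ring $R/tR$ is local, so we may replace $Y$ by the disjoint union of a finite affine open cover. Then $Y$ is the zero scheme of polynomials $g_1,\dots,g_s$ in $\mathbb A^p_\Z$. Put
\[
f_i=g_i(y_1-y_2,\;y_3-y_4,\;\dots,\;y_{2p-1}-y_{2p}),
\]
and take the curve $\Gamma_0$ of Proposition \ref{prop:param}, for $n=3$ and for $n=2$. It is realizable if and only if there are units $y_j\in R^\times$ with $f_i(y)\in tR$ for all $i$. Since $k\neq\F_2$, every element of $R$ is a difference of two units. So this holds if and only if $Y(R/tR)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), let $N$ be the product of the primes in $P$, and take $Y=\Spec\Z/N$ or $Y=\Spec\Z[1/N]$. For (ii), note that $R/tR=\Q$ when $K=\Q((t))$, and that the construction of $\Gamma_0$ from equations for $Y$ is effective. In particular, the bound on $L$ does not require knowledge of the series $U_a$.
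\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Proposition \ref{prop:param} to generators $f_1,\dots,f_s$ of the ideal of $Y$. Suppose that $w\in\Trop(Y_K)$. Then there is $y\in Y(K)$ with $\val y=w$ by \cite[Theorem 3.2.3]{MS}, and so $\Gamma_w$ is realizable.

For the converse, note that the valuation is trivial on the prime field of $K$. Choose a finite tropical basis for the ideal of $Y$ over this field \cite[Theorem 2.6.6]{MS}, and write each of its elements as $g=\sum h_if_i$. Take $w$ so small that $|\langle\mu,w\rangle|<1/2$ for every exponent $\mu$ occurring in any of the $g$ or $h_i$. Suppose that $\Gamma_w$ is realizable, and choose $y$ with $\val y=w$ and $\val f_i(y)\ge1$. Then $\val g(y)>1/2$, whereas every term of $g(y)$ has valuation less than $1/2$. So the least valuation of a term is attained twice. This holds for all $g$ in the basis, and hence $w\in\Trop(Y_K)$.
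\end{proof}

\begin{rem}
Let $n=3$. The monomial equations in Proposition \ref{prop:triangular} are independent, so all the superabundance of $\Gamma_w$ comes from the triangles of the adders. These are then its only planar cycles. The lengths of the three spokes of a triangle exceed a common number by $0$, $\lambda_\tau(w)$ and $\lambda_\sigma(w)$. In Lemma \ref{lem:circuit} the least of these is always attained twice, so every triangle is well-spaced. Taking $f_1=1$ gives a smooth trivalent space curve all of whose planar cycles are well-spaced, and which is realizable over no field.
\end{rem}

\begin{rem}
Theorem \ref{thm:one} includes fields of mixed characteristic. For $Y=\Spec\F_p$ it gives a curve that is realizable exactly when $\val p\ge1$, provided that $k\neq\F_2$. Our construction sees only $R/tR$, so it does not separate fields of characteristic $p$ from sufficiently ramified $p$-adic fields.
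\end{rem}

\end{document}
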